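\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dpm}{\mathsf{D}_{\pm}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Successive-Decoding Constructions for the\\ Plus-Minus Weighted Davenport Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a finite abelian group $G$ and a sequence of its elements whose subset sums are all distinct. The plus-minus weighted Davenport constant $\Dpm(G)$ is one more than the greatest length of such a sequence, so it is at most $\lfloor \log_2|G|\rfloor+1$. Known constructions can fall short of this counting bound by an amount proportional to the rank, and the value is open even in rank two. We show that the counting bound is correct to within one for all large groups of rank at most $\log_2|G|/(4\log_2\log_2|G|)$. For each fixed rank $r$, it is exact unless $|G|$ exceeds a power of two by less than $|G|^{1-1/(3r)+o(1)}$. We also show that, in every rank $r\geq2$, an exceptional window of polynomial width does occur. As an application, linear codes come within $O(\sqrt{p/\log p})$ of the Shannon capacity of the cycle of prime length $p$.
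\end{abstract}

\section{Introduction}

Sequences with distinct subset sums, also called dissociated sequences, are a basic tool in additive combinatorics~\cite{tv06}. Their greatest length in a finite abelian group $G$ is $\Dpm(G)-1$, where $\Dpm(G)$ is the plus-minus weighted Davenport constant of zero-sum theory. When $G$ is a class group, this constant arises in questions about norms in quadratic number fields~\cite{hk14}. When $G=\Z_p^r$, dissociated sequences are the parity-check matrices of linear zero-error codes for the cycle of length $p$~\cite{gr21}.

Counting subset sums gives $\Dpm(G)\leq\lfloor\log_2|G|\rfloor+1$. Adhikari, Grynkiewicz, and Sun~\cite{ags12} paired this with a lower bound that uses powers of two in each cyclic factor, and that can lose almost one element per factor. Marchan, Ordaz, and Schmid~\cite{mos14} posed the problem of understanding $\Dpm(G)$ when the two bounds disagree. They optimized over the decomposition into cyclic factors, found a construction that gains one element from certain pairs of factors, and determined the constant for all but one of the groups of order at most $100$. Further families were studied in~\cite{pl21}. To our knowledge, the constructions of~\cite{mos14} remain the best general ones. For $G=\Z_p^r$ they leave a gap that is linear in $r$, and for $r=2$ they leave the value open whenever the fractional part of $\log_2p$ lies between $1/2$ and $\log_2(3/2)$.

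In this paper, we determine $\Dpm(G)$ for groups of any fixed rank, apart from a set of orders of density zero. The obstacle is that each cyclic factor has room for a fractional number of bits. We pass the unused fraction from each factor to the next, using elements that are supported on two adjacent coordinates, so that we only have to round down once. It follows that $\Dpm(G)$ equals $\lfloor\log_2|G|\rfloor+1$ unless $|G|$ lies in a short window above a power of two. Inside the window, it is at most one smaller once $|G|$ is large. A converse argument shows that the smaller value occurs infinitely often in every rank $r\geq2$. We do not determine the exact width of the window.

Our proofs are self-contained, but several ingredients have precedents. We verify that subset sums are distinct with a decoder of the successive integer-forcing type~\cite{zneg14,oe17,en20}. It undoes a modulo reduction by means of a range bound, forms an integer-linear combination of the coordinates, and cancels what it has decoded. Carrying a remainder of about the square root of the alphabet size from one symbol to the next is the device of Dodis, P\u{a}tra\c{s}cu, and Thorup~\cite{dpt10} for changing base. Their encoding is nonlinear, whereas ours must be additive. Greedy decoding of superincreasing sequences is classical~\cite{mh78}. Lattice constructions of dissociated sets also figure in the recent disproof of Erd\H{o}s's conjecture on distinct subset sums of integers~\cite{ab26}.

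\subsection{Paper Organization}
Section~\ref{sec:problem} states the problem and Section~\ref{sec:conventional} recalls the known bounds. Section~\ref{sec:lattice} develops two constructions, which Section~\ref{sec:main} combines into our lower bounds. Section~\ref{sec:converse} proves the converse, Section~\ref{sec:capacity} treats zero-error codes, and Section~\ref{sec:examples} gives examples. Section~\ref{sec:conclusion} lists what remains open.

\subsection{Notation}
We write $\Z_n=\Z/n\Z$ and let $\be_1,\ldots,\be_s$ be the standard basis of $\Z^s$. The rank of a finite abelian group $G$ is the least number of cyclic groups whose direct sum is $G$, and $\exp(G)$ is the largest order of an element. Throughout, $G$ is nontrivial, $\log$ means $\log_2$, and $(y)_+\triangleq\max(y,0)$. Constants implied by $O_r$ and $\Omega_r$ depend only on $r$.

\section{Problem Statement}\label{sec:problem}

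\subsection{Dissociated Sequences}

\begin{definition}
A sequence $g_1,\ldots,g_d$ in an abelian group is \textit{dissociated} if the bits $w_1,\ldots,w_d\in\{0,1\}$ are determined by the sum $\sum_jw_jg_j$. We call the $g_j$ its \textit{generators}.
\end{definition}

\begin{definition}
The \textit{plus-minus weighted Davenport constant} $\Dpm(G)$ is the least $D$ such that every sequence $g_1,\ldots,g_D$ in $G$ satisfies a relation $\sum_j c_jg_j=0$ with $c_j\in\{-1,0,1\}$ not all zero.
\end{definition}

Such a relation exists exactly when two subset sums coincide. Thus, $\Dpm(G)\geq d+1$ if and only if $G$ has a dissociated sequence of length $d$. Since this requires $2^d\leq|G|$, we have the counting bound
\begin{equation}\label{eq:counting}
\Dpm(G)\leq\lfloor\log|G|\rfloor+1 .
\end{equation}
We call $G$ \textit{exceptional} if \eqref{eq:counting} is strict. Our criteria are stated in terms of the \textit{excess}
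\[
\Delta(G)\triangleq|G|-2^{\lfloor\log|G|\rfloor}.
\]

\subsection{Loads and Unwrapping}
It will be convenient to replace some cyclic factors by copies of $\Z$. Let $H$ be an abelian group. For a sequence in $H\oplus\Z^s$, the \textit{load} of the $i$th integer coordinate is the sum of the absolute values of that coordinate over all generators.

\begin{lemma}\label{lem:unwrap}
Suppose that a dissociated sequence in $H\oplus\Z^s$ has load less than $n_i$ in coordinate $i$ for each $i$. Then its image in $H\oplus\Z_{n_1}\oplus\cdots\oplus\Z_{n_s}$ is dissociated.
\end{lemma}
\begin{IEEEproof}
Two subset sums differ by less than $n_i$ in coordinate $i$. If they agree modulo $n_i$ in this coordinate, then they agree as integers.
\end{IEEEproof}

\section{Conventional Constructions}\label{sec:conventional}

We recall the earlier bounds for comparison. They are not needed for our theorems.

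\subsection{One Factor at a Time}
The simplest construction uses $1,2,4,\ldots$ separately in each cyclic factor.

\begin{lemma}[{\cite{ags12}, \cite[Theorem 3.1]{mos14}}]\label{lem:ags}
If $G=\Z_{n_1}\oplus\cdots\oplus\Z_{n_r}$, then $\Dpm(G)\geq\sum_i\lfloor\log n_i\rfloor+1$.
\end{lemma}

\subsection{Two Factors at a Time}
One can sometimes do better by sharing three generators between two factors.

\begin{lemma}[{\cite[Proposition 4.1]{mos14}}]\label{lem:mos}
For $n_1\geq4$ and $n_2\geq3$,
\[
\Dpm(\Z_{n_1}\oplus\Z_{n_2})\geq\lfloor\log(n_1/3)\rfloor+\lfloor\log(n_2/3)\rfloor+4 .
\]
\end{lemma}

This improves on Lemma~\ref{lem:ags} exactly when the fractional parts of $\log n_1$ and $\log n_2$ are both at least $\log(3/2)$.

\begin{remark}\label{rem:three}
Groups whose odd part is cyclic are never exceptional~\cite[Lemma 2.5]{mos14}. At the other extreme, dissociated sequences in $\Z_3^r$ are linearly independent, so $\Dpm(\Z_3^r)=r+1$~\cite{th07}. Hence \eqref{eq:counting} can be far from tight when the rank is proportional to $\log|G|$.
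\end{remark}

\section{Lattice Constructions}\label{sec:lattice}

Both constructions use \textit{fine} and \textit{coarse} generators. The coarse generators lie in the kernel of an integer-linear form. The decoder applies this form to recover the fine bits, subtracts their contribution, and then solves for the coarse bits.

\subsection{Chaining Long Coordinates}\label{sec:chain}

Fix an integer $x\geq4$ and let $X=2^x$. We are given real load budgets $\ell_1,\ldots,\ell_s$, indexed so that $xX^2\leq\ell_1\leq\cdots\leq\ell_s$, and we seek a long dissociated sequence in $\Z^s$ that respects them.

\subsubsection*{\bf Parameters}
Let $y_i=(1-6/X)\ell_i$, which exceeds $2X$. For $i<s$, set $L_i=\lfloor\log(y_i/X)\rfloor$ and $m_i=\lfloor y_i/2^{L_i}\rfloor$. Then
\begin{equation}\label{eq:m}
X\leq m_i<2X,\qquad \frac{y_i}{1+1/X}<m_i2^{L_i}\leq y_i .
\end{equation}
Next, we define integer carries $1\leq t_i\leq2X$, starting from $t_1=1$. For $i<s$, let $k_i$ be the least integer with $t_i2^{k_i}\geq Xm_i$, and set
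\[
z_i=t_i2^{k_i}/m_i,\qquad t_{i+1}=\lceil z_i\rceil .
\]
We have $k_i\geq1$ because $t_i<Xm_i$, and $X\leq z_i<2X$ by the choice of $k_i$. Therefore $t_{i+1}\leq2X$ and $2^{k_i}<4X^2$, and
\begin{equation}\label{eq:t}
k_i\leq2x+1,\qquad z_i\leq t_{i+1}<(1+1/X)z_i .
\end{equation}
Finally, set $k_s=\lfloor\log(y_s/t_s)\rfloor\geq0$.

\subsubsection*{\bf Generators}
The fine generators are
\begin{align*}
\bu_{i,l}&=(t_i2^l\bmod m_i)\,\be_i+\lfloor t_i2^l/m_i\rfloor\,\be_{i+1}, && i<s,\ \ 0\leq l<k_i,\\
\bu_{s,l}&=t_s2^l\,\be_s, && 0\leq l<k_s,
\end{align*}
where remainders are taken in $\{0,\ldots,m_i-1\}$. The coarse generators are $2^l\bb_i$ for $i<s$ and $0\leq l<L_i$, where
\[
\bb_i=m_i\be_i-\be_{i+1}.
\]

\subsubsection*{\bf Successive Decoding}
Let $M_1=1$ and $M_{i+1}=m_iM_i$, and define $\varphi(\bv)=\sum_iM_iv_i$. Then
\[
\varphi(\bb_i)=0,\qquad\varphi(\bu_{i,l})=t_i2^lM_i .
\]
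List the positive integers $\varphi(\bu_{i,l})$ in lexicographic order of $(i,l)$. Each is at least twice the previous one. This is clear for fixed $i$, and at the passage from $i$ to $i+1$ it follows from
\[
t_{i+1}M_{i+1}\geq z_im_iM_i=2\cdot t_i2^{k_i-1}M_i .
\]
Thus, each term exceeds the sum of all earlier terms. Given a subset sum $\bv$, the decoder can therefore recover the fine bits from $\varphi(\bv)$ greedily, starting from the largest term.

After cancelling the fine generators, the decoder is left with $\sum_{i<s}c_i\bb_i$, where $0\leq c_i<2^{L_i}$. The $\bb_i$ are linearly independent, so it can solve for the $c_i$. Their binary digits are the coarse bits. Hence the sequence is dissociated.

\subsubsection*{\bf Loads}
Coordinate $i$ is used only by the generators of stages $i$ and $i-1$.
\begin{itemize}
\item For $i<s$, the coarse generators of stage $i$ contribute $m_i(2^{L_i}-1)<y_i$, and the fine ones contribute less than $k_im_i<(4x+2)X$. Stage $s$ contributes $t_s(2^{k_s}-1)<y_s$ to coordinate $s$.
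\item For $i>1$, the coarse generators of stage $i-1$ contribute less than $2^{L_{i-1}}\leq y_{i-1}/X\leq\ell_i/X$, and the fine ones contribute less than $z_{i-1}<2X$.
\end{itemize}
Since $(4x+4)X\leq5xX\leq5\ell_i/X$, the total load is less than $y_i+6\ell_i/X=\ell_i$.

\subsubsection*{\bf Length}
The number of generators is $d=k_s+\sum_{i<s}(k_i+L_i)$. By \eqref{eq:m} and \eqref{eq:t}, for $i<s$,
\[
2^{k_i+L_i}=\frac{z_i}{t_i}\,m_i2^{L_i}>\frac{t_{i+1}}{t_i}\cdot\frac{y_i}{(1+1/X)^2},
\]
while $2^{k_s+1}>y_s/t_s$. When we multiply these inequalities, the carries cancel. Since $(1-6/X)(1+1/X)^{-2}\geq1-8/X$, we have proved the following lemma.

\begin{lemma}\label{lem:chain}
Let $x\geq4$ be an integer, $X=2^x$, $s\geq1$, and $\ell_1,\ldots,\ell_s\geq xX^2$. There is a dissociated sequence in $\Z^s$, with load less than $\ell_i$ in coordinate $i$, whose length $d$ satisfies
\[
2^{d+1}>(1-8/X)^s\,\ell_1\cdots\ell_s .
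\]
\end{lemma}

\subsection{Absorbing a Cyclic Factor}\label{sec:absorb}

Chaining is wasteful for a short factor such as $\Z_3$. We now show how to use such a factor almost completely, by spending part of the load budget of a long coordinate. Fix integers $a\geq2$ and $X\geq1$. Suppose that we are given a dissociated sequence $(h_j,v_j)$, $j=1,\ldots,d$, in $H\oplus\Z$ with load less than $\ell'$.

\subsubsection*{\bf Parameters}
Set
\begin{equation}\label{eq:km}
k=\lceil\log(aX)\rceil,\qquad m=\lceil2^k/a\rceil .
\end{equation}
Since $X\leq2^k/a<2X$, we have
\begin{equation}\label{eq:am}
X\leq m\leq2X,\qquad 2^k\leq am<(1+1/X)2^k .
\end{equation}

\subsubsection*{\bf Generators}
In $\Z_a\oplus H\oplus\Z$, take the coarse generators $(-v_j,h_j,mv_j)$ for $j=1,\ldots,d$, and the fine generators
\[
\big(\lfloor2^l/m\rfloor,\ 0,\ 2^l\bmod m\big),\qquad0\leq l<k .
\]
The load of the last coordinate is less than $m(\ell'+k)$.

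\subsubsection*{\bf Successive Decoding}
The form $\psi(c,h,v)=mc+v$ is a well-defined homomorphism to $\Z_{am}$. It vanishes on the coarse generators and maps the fine generators to $1,2,\ldots,2^{k-1}$. Since $2^k\leq am$, applying $\psi$ to a subset sum reveals the fine bits. The decoder cancels them, drops the first coordinate, and divides the last coordinate by $m$. This leaves a subset sum of the given sequence, which determines the coarse bits.

Writing $\ell=m(\ell'+k)$ and using \eqref{eq:am}, we obtain the following lemma.

\begin{lemma}\label{lem:absorb}
Let $k$ and $m$ be as in \eqref{eq:km}, and suppose that $\ell'=\ell/m-k$ is positive. If $H\oplus\Z$ has a dissociated sequence of length $d$ and load less than $\ell'$, then $\Z_a\oplus H\oplus\Z$ has one of length $d+k$ and load less than $\ell$. The loads of any integer coordinates within $H$ are unchanged. Moreover,
\begin{equation}\label{eq:gain}
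2^k\ell'>\frac{1-km/\ell}{1+1/X}\;a\ell .
\end{equation}
\end{lemma}

\section{Lower Bounds for General Groups}\label{sec:main}

We now assemble the two constructions. The first bound applies to every finite abelian group.

\begin{theorem}\label{thm:general}
Let $G$ have rank $r$ and let $N=|G|^{1/r}$. Then
\[
2^{\Dpm(G)}>|G|\left(1-16\Big(\frac{\log N}{N}\Big)^{1/3}\right)_+^{r}.
\]
\end{theorem}

\begin{IEEEproof}
We may assume that the right-hand side is positive. By Lemma~\ref{lem:choice} in the Appendix, there is an integer $x\geq4$ such that $X=2^x$ satisfies $3xX^3\leq N$ and $8/X<16(\log N/N)^{1/3}$.

Write $G=\Z_{n_1}\oplus\cdots\oplus\Z_{n_r}$. Call a factor \textit{long} if its order is at least $xX^2$ and \textit{short} otherwise. Let $s$ be the number of long factors, and give each of them the initial budget $\ell_i=n_i$.

We process the short factors one at a time. For a short factor $\Z_a$, choose a long factor whose current budget $\ell$ is at least $3xX^3$, and replace this budget by $\ell'=\ell/m-k$, with $k$ and $m$ from \eqref{eq:km}. Here $m\leq2X$ and $k<\log(xX^3)+1\leq4x$, so $km/\ell\leq8/(3X^2)\leq1/X$. Hence
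\begin{equation}\label{eq:step}
\ell'\geq\frac{\ell}{3X}\geq xX^2,\qquad 2^k\ell'>(1-2/X)\,a\ell ,
\end{equation}
where the second statement follows from \eqref{eq:gain}.

We claim that a suitable long factor always exists. Suppose that at some step there is none, which includes the case $s=0$. Then all $s$ budgets are below $3xX^3$. Each earlier step divided one budget by at most $3X$, so the product of the orders of the long factors is at most $(3X)^{r-s}(3xX^3)^s$. The product of the orders of the short factors is less than $(xX^2)^{r-s}$. This gives $|G|<(3xX^3)^r\leq N^r$, a contradiction. In particular, $s\geq1$.

At the end of the process, every budget is at least $xX^2$. Apply Lemma~\ref{lem:chain} to the final budgets. Then apply Lemma~\ref{lem:absorb} once for each short factor, in the reverse of the order in which they were processed. The resulting dissociated sequence lies in the direct sum of the short factors and $\Z^s$, and its loads are below the initial budgets. By Lemma~\ref{lem:unwrap}, its image in $G$ is dissociated. By Lemma~\ref{lem:chain} and \eqref{eq:step}, its length $d$ satisfies
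\[
2^{d+1}>(1-8/X)^s(1-2/X)^{r-s}|G|\geq(1-8/X)^r|G| .
\]
Since $\Dpm(G)\geq d+1$, the theorem follows.
\end{IEEEproof}

The exponent improves when all factors are long, and also when the rank is two.

\begin{theorem}\label{thm:long}
Let $G=\Z_{n_1}\oplus\cdots\oplus\Z_{n_r}$ with $n_i\geq n\geq2$ for all $i$. Then
\[
2^{\Dpm(G)}>|G|\left(1-12\sqrt{\frac{\log n}{n}}\right)_+^{r}.
\]
\end{theorem}
\begin{IEEEproof}
If the right-hand side is positive, Lemma~\ref{lem:choice} provides $X=2^x$ with $x\geq4$, $xX^2\leq n$, and $8/X<12\sqrt{\log n/n}$. Apply Lemma~\ref{lem:chain} with $\ell_i=n_i$, followed by Lemma~\ref{lem:unwrap}.
\end{IEEEproof}

\begin{theorem}\label{thm:two}
Let $G=\Z_a\oplus\Z_n$ with $2\leq a\leq n$. Then
\[
2^{\Dpm(G)}>|G|\left(1-9\sqrt{\frac{\log n}{n}}\right).
\]
\end{theorem}
\begin{IEEEproof}
Let $\epsilon=\sqrt{\log n/n}$. We may assume that $9\epsilon<1$, which forces $n>512$. Take $X=\lceil1/\epsilon\rceil\leq2/\epsilon$ in \eqref{eq:km}. Then $m\leq4/\epsilon$ and $k<\log(2aX)\leq2\log n$, so $km/n\leq8\epsilon$. The budget $\ell'=n/m-k$ is therefore at least $n\epsilon/36>1$.

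Let $d'=\lfloor\log\ell'\rfloor$. The sequence $1,2,\ldots,2^{d'-1}$ in $\Z$ is dissociated and has load less than $\ell'$. Lemmas~\ref{lem:absorb} and~\ref{lem:unwrap} turn it into a dissociated sequence of length $d'+k$ in $G$. By \eqref{eq:gain},
\[
2^{d'+k+1}>2^k\ell'>\frac{1-8\epsilon}{1+\epsilon}\,|G|\geq(1-9\epsilon)|G| ,
\]
as required.
\end{IEEEproof}

Because $\Dpm(G)$ is an integer, these bounds usually determine it exactly.

\begin{corollary}\label{cor:exact}
Let $G$ have rank $r$.
\begin{enumerate}
\item If $|G|$ exceeds an absolute constant and $r\leq\log|G|/(4\log\log|G|)$, then
\[
\lfloor\log|G|\rfloor\leq\Dpm(G)\leq\lfloor\log|G|\rfloor+1 .
\]
\item We have $\Dpm(G)=\lfloor\log|G|\rfloor+1$ whenever
\[
\Delta(G)\geq16\,r^{2/3}(\log|G|)^{1/3}\,|G|^{1-1/(3r)} .
\]
\item Let $d=\lfloor r\log n\rfloor$. We have $\Dpm(\Z_n^r)=d+1$ whenever $n-2^{d/r}\geq12\sqrt{n\log n}$. For fixed $r$, this covers all but $O_r(\sqrt{T\log T})$ of the integers $n\leq T$.
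\end{enumerate}
\end{corollary}

\begin{IEEEproof}
By Theorem~\ref{thm:general} and Bernoulli's inequality, $2^{\Dpm(G)}>(1-\eta)|G|$ with $\eta=16r(\log N/N)^{1/3}$.

For the first claim, let $B=\log|G|$. The hypothesis gives $N\geq B^4$, so $\eta\leq16B^{-1/3}\leq1/2$ for large $B$. Hence $\Dpm(G)>\log|G|-1$.

The hypothesis of the second claim says that $\Delta(G)\geq\eta|G|$. Hence $2^{\Dpm(G)}>2^{\lfloor\log|G|\rfloor}$.

For the third claim, Theorem~\ref{thm:long} gives $2^{\Dpm(\Z_n^r)}>(n-12\sqrt{n\log n})^r\geq2^d$. Each value of $d$ leaves $O(2^{d/(2r)}\sqrt{\log T})$ integers $n\leq T$ uncovered, and we sum this geometric series over $d\leq r\log T$.
\end{IEEEproof}

\begin{remark}
By Remark~\ref{rem:three}, the restriction on the rank in the first claim is best possible up to a factor of order $\log\log|G|$.
\end{remark}

\section{Upper Bounds Near Powers of Two}\label{sec:converse}

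We now show that some condition on the excess is necessary. The first part of the next theorem is the group form of a classical parity argument for packing cubes in a torus of odd side~\cite{bmr71}. The second part applies to every group whose odd part is not cyclic.

\begin{theorem}\label{thm:converse}
Suppose that $G$ has a dissociated sequence of length $d\geq1$.
\begin{enumerate}
\item If $|G|$ is odd, then $|G|-2^d\geq|G|/\exp(G)$.
\item If $G$ has a quotient isomorphic to $\Z_p^2$ for an odd prime $p$, then $|G|-2^d\geq2^{d/(p+1)}$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Let the sequence be $g_1,\ldots,g_d$. Exactly $|G|-2^d$ elements of $G$ are not subset sums.

For the first part, flipping the bit of $g_1$ pairs up the subset sums within each coset of $\langle g_1\rangle$. Each coset has odd size, so it contains an element that is not a subset sum. There are at least $|G|/\exp(G)$ cosets.

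For the second part, $\Z_p^2$ is the union of its $p+1$ subgroups of order $p$. The preimage $K$ of one of them therefore contains $j\geq d/(p+1)$ of the generators. Changing the bits of these generators does not change the coset of $K$ in which the sum lies. Hence the number of subset sums in each coset is a multiple of $2^j$. These $p$ numbers add up to $2^d$, so they are not all equal, and two of them differ by at least $2^j$. Since all cosets have the same size, the coset with the smaller count contains at least $2^j$ elements that are not subset sums.
\end{IEEEproof}

\begin{corollary}\label{cor:exceptions}
Fix $r\geq2$, and let $E_r(T)$ be the number of integers up to $T$ that are orders of exceptional groups of rank $r$. As $T\to\infty$,
\[
E_r(T)=\Omega_r\big(T^{1/4}\big)\qquad\text{and}\qquad E_r(T)=O_r\big(T^{1-1/(3r)}(\log T)^{1/3}\big).
\]
Moreover, $\Z_n^2$ is exceptional for infinitely many $n$.
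\end{corollary}

\begin{IEEEproof}
The upper bound follows by summing the widths of the windows in the second claim of Corollary~\ref{cor:exact} over the powers of two up to $T$. For the lower bound, Theorem~\ref{thm:converse} with $p=3$ shows that $\Z_3^{r-1}\oplus\Z_{3n}$ is exceptional whenever $2^d<3^rn<2^d+2^{d/4}$. Take $d=\lfloor\log T\rfloor-1$.

Since $\sqrt2$ is irrational, its binary expansion contains the block $01$ infinitely often. Thus, for infinitely many $k$, the number $\xi=2^k\sqrt2$ has an even integer part and a fractional part above $1/2$. Then $n=\lceil\xi\rceil$ is odd and
\[
0<n^2-2^{2k+1}=(n-\xi)(n+\xi)<n .
\]
By the first part of Theorem~\ref{thm:converse}, $\Z_n^2$ is exceptional.
\end{IEEEproof}

\begin{remark}
For $G=\Z_3\oplus\Z_{3n}$, the result of~\cite[Theorem 4.4]{mos14} gives equality in \eqref{eq:counting} when $n\geq2$ and $\Delta(G)\geq|G|/9$. By Theorem~\ref{thm:two}, an excess of order $\sqrt{|G|\log|G|}$ suffices. By Theorem~\ref{thm:converse}, an excess of order $|G|^{1/4}$ is necessary.
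\end{remark}

\section{Linear Zero-Error Codes}\label{sec:capacity}

Let $C_n$ be the cycle on $\Z_n$, with $n\geq3$. A subgroup $\mathcal{C}$ of $\Z_n^d$ is a zero-error code for $C_n$ if it contains no nonzero word with all entries in $\{0,\pm1\}$. Let $\Theta_{\mathrm{lin}}(C_n)$ be the supremum of $|\mathcal{C}|^{1/d}$ over all such codes. For prime $n$, this is the linear Shannon capacity of Guruswami and Riazanov~\cite{gr21}. It is at most the Shannon capacity $\Theta(C_n)$, which is at most $n/2$~\cite{sh56}.

The single parity check $(1,2,4,\ldots)$ gives $\Theta_{\mathrm{lin}}(C_n)\geq n^{1-1/\lfloor\log n\rfloor}$. This falls short of $n/2$ by an amount of order $n/\log n$, unless $n$ is just above a power of two.

\begin{corollary}
As $n\to\infty$, we have $\Theta_{\mathrm{lin}}(C_n)\geq n/2-O\big(\sqrt{n/\log n}\big)$.
\end{corollary}

\begin{IEEEproof}
If $g_1,\ldots,g_d$ is dissociated in $\Z_n^r$, then the kernel of $(c_1,\ldots,c_d)\mapsto\sum_jc_jg_j$ is a zero-error code with at least $n^{d-r}$ words. Let $\epsilon=12\sqrt{\log n/n}$, which is below $1/2$ for large $n$. By Theorem~\ref{thm:long}, we can take $d+1>r\log((1-\epsilon)n)$. Letting $r\to\infty$ gives
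\[
\Theta_{\mathrm{lin}}(C_n)\geq n^{1-1/\log((1-\epsilon)n)}=\frac n2\cdot2^{\log(1-\epsilon)/\log((1-\epsilon)n)}=\frac n2\Big(1-O\Big(\frac{\epsilon}{\log n}\Big)\Big),
\]
which is the stated bound.
\end{IEEEproof}

\begin{remark}
For unrestricted codes, Bohman~\cite{bo05} proved that $n/2-\Theta(C_n)\to0$. Buys, Polak, and Zuiddam~\cite{bpz25} obtained this limit with subgroup codes, but over a finer alphabet than $\Z_n$. The corollary concerns codes that are linear over $\Z_n$ itself. It limits the possible strength of the improved upper bounds on $\Theta_{\mathrm{lin}}(C_p)$ sought in~\cite{gr21}.
\end{remark}

\section{Numerical Examples}\label{sec:examples}

The constants in our theorems are not optimized, and the construction of Section~\ref{sec:absorb} already helps for fairly small groups. Its decoder only requires $2^k\leq am$, and the load can be computed exactly.

For $G=\Z_3\oplus\Z_{186}$, take $k=5$, $m=11$, and four coarse generators. This gives
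\[
(0,1),\ (0,2),\ (0,4),\ (0,8),\ (1,5),\ (2,11),\ (1,22),\ (2,44),\ (1,88).
\]
The load is $185$, and the form $11c+v\bmod33$ maps these generators to $1,2,4,8,16,0,0,0,0$. Hence $\Dpm(G)=10$, whereas Lemmas~\ref{lem:ags} and~\ref{lem:mos} give the lower bound $9$.

For $G=\Z_{1531}^2$, take $k=15$, $m=22$, and six coarse generators. The fine generators have load $141$ and the coarse generators have load $22\cdot63=1386$, for a total of $1527$. Hence $\Dpm(G)=22$, whereas the better of the two earlier lower bounds is $21$.

In the other direction, $\Z_{23}^2$ has excess $17$ and $\Z_3\oplus\Z_{171}$ has excess $1$. Both are exceptional by Theorem~\ref{thm:converse}, and Lemma~\ref{lem:ags} then shows that both have $\Dpm(G)=9$.

\section{Conclusions}\label{sec:conclusion}

For groups of any fixed rank, we showed that the plus-minus weighted Davenport constant equals the counting bound outside a set of orders of density zero, and that it is within one of this bound for all but finitely many groups. We also showed that every rank $r\geq2$ has polynomially many exceptional orders. Our results do not decide between the two possible values throughout the remaining windows. For $\Z_n^2$ with $n$ odd, for instance, an excess of $n$ is necessary for equality and an excess of $9n^{3/2}\sqrt{\log n}$ is sufficient. We also leave open groups of small exponent and large rank, such as $\Z_7^r$, and whether $p/2-\Theta_{\mathrm{lin}}(C_p)$ tends to zero.

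\appendix[Choosing $X$]

\begin{lemma}\label{lem:choice}
Let $N,n\geq2$ be real numbers.
\begin{enumerate}
\item If $16(\log N/N)^{1/3}<1$, then there is an integer $x\geq4$ such that $X=2^x$ satisfies $3xX^3\leq N$ and $8/X<16(\log N/N)^{1/3}$.
\item If $12\sqrt{\log n/n}<1$, then there is an integer $x\geq4$ such that $X=2^x$ satisfies $xX^2\leq n$ and $8/X<12\sqrt{\log n/n}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
On any closed interval in $[2,\infty)$, the function $(\log y)/y$ attains its minimum at an endpoint. Hence it exceeds $16^{-3}$ on $[2,49152]$ and exceeds $12^{-2}$ on $[2,1024]$.

In the first case, we thus have $N>49152=3\cdot4\cdot8^4$. Let $x\geq4$ be the largest integer with $3x8^x\leq N$. Then $N<24(x+1)X^3$ and $\log N>3(x+1)$. It follows that $X^3>N/(8\log N)$, which is the claim.

In the second case, we have $n>1024=4\cdot4^4$. Let $x\geq4$ be the largest integer with $x4^x\leq n$. Then $n<4(x+1)X^2$ and $\log n\geq2(x+1)$. It follows that $X^2>n/(2\log n)$, and the claim holds because $8\sqrt2<12$.
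\end{IEEEproof}

\end{document}
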